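# Standard models of Del Pezzo surfaces from minimal equations

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Integral models of cubic surfaces
3. Del Pezzo surfaces of degree $d\geq 4$
4. Del Pezzo surfaces of degree 2
5. Del Pezzo surfaces of degree 1

References

## 1. Introduction

### a. Discussion of the problem

Corti [Co] proved that a Del Pezzo surface of degree at least 2 over the function field of a complex curve extends, without base change, to a family with terminal total space and integral fibers. This paper gives a short proof of that theorem.

**1.1 Basic setup.** Let $\mathcal O$ be the local ring of a point on a smooth complex curve, with parameter $t$ and fraction field $K$. A subscript $0$ denotes reduction modulo $t$. Let $X_K$ be a smooth Del Pezzo surface of degree $d$ over $K$. A *model* of $X_K$ is a flat projective $\mathcal O$-scheme with generic fiber $X_K$. Models spread out over a neighborhood of the point, so theorems on complex 3-folds apply to them. We write $a(E,X)$ for the discrepancy of a divisor $E$ over $X$.

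**1.2 Definition** ([Co], 1.8 and 1.13). A model $X$ is *standard* if:

1.2.1 $X$ has terminal singularities;

1.2.2 $X_0$ is reduced and irreducible;

1.2.3 $-rK_X$ is Cartier and very ample, where $r=1$ for $d\ge 3$, $r=2$ for $d=2$, and $r=6$ for $d=1$.

For $d\geq 3$ it follows that $-K_X$ embeds $X$ in $\mathbb P^d_{\mathcal O}$, and that $X_0$ is a Gorenstein Del Pezzo surface.

### b. Statement and discussion of the results

**1.3 Theorem** ([Co], 1.10 and 1.15). *Every smooth Del Pezzo surface of degree $d\geq 2$ over $K$ has a standard model.*

The original proof runs a logarithmic minimal model program to reach a Gorenstein canonical model. It improves this model one step at a time, and examines the singularities of the result case by case. Degrees $d\geq 4$ also require a cone theorem and flops. Degree 2 requires the classification of terminal points of index 2, and a partial resolution of curves of $cD$ points.

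Kollár ([Ko1], 6.4.1) later showed that a cubic equation of minimal discriminant defines a standard model. Abban, Fedorchuk and Krylov [AFK] extended this idea to a stability theory for weighted complete intersections, which covers degrees 1 and 2. Kitagawa [Ki] treated degree 4 in the same spirit. These papers also allow positive characteristic. They establish terminality by analyzing the local equations of the semistable model. We know of no earlier proof of the whole of 1.3 that avoids the minimal model program.

Our proof rests on three observations.

1.3.1 On a minimal cubic, a single weighted substitution excludes every isolated double point that is not $cA$ or $cD$.

1.3.2 A line on a standard model can be contracted directly, by adjoining one generator to the anticanonical ring. This takes us from degree $d-1$ to degree $d$.

1.3.3 In degree 2, a minimal equation $u^2=f$ defines a model $U$ all of whose points are $cDV$, possibly nonisolated. An explicit substitution turns $U$ into a model with integral fiber, and this model *inherits* terminality from $U$. Its singular points, including those of index 2, never have to be examined.

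We use no flips, flops or termination argument, and no classification of cubic surfaces or of terminal singularities. The general facts we rely on are stated in 2.1, 2.2 and 3.1. No result of [Co], [Ko1], [AFK] or [Ki] is assumed.

The method of 1.3.3 also gives the following statement, conjectured in [Co] and first proved in [AFK].

**1.4 Theorem.** *Every smooth Del Pezzo surface of degree 1 over $K$ has a standard model.*

We treat only existence. We do not revisit the rigidity examples of [Co], §5, or the list of singularity types in [Co], 2.23.

### c. Open questions

Can §3 be carried out in positive characteristic, so that all degrees $d\geq 4$ follow from the cubic case there too? What replaces the substitutions of §4 when the residue field is not algebraically closed?

### d. Structure of the paper

Theorem 1.3 is proved for $d=3$ in §2, for $d\ge4$ in §3, and for $d=2$ in §4. Theorem 1.4 is proved in §5, which is not needed for 1.3.

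### e. Acknowledgment of sources

Minimizing a discriminant is the method of Tate [T] and Kollár [Ko1]. The weights in §2 are known destabilizing weights for cubic surfaces ([Ko1], [ES]). Lowering the degree by blowing up a $K$-point is Corti's idea. Our way back is the unprojection of Kustin–Miller [KuM] and Papadakis–Reid [PR], and the contraction of a line on a cubic surface is an example in [PR].

The inequality inside 4.3 is a variant of [Co], 2.21. Models needing an extra weighted variable appear in [Co], 4.11, in [Ko2], §7, and in [AFK]. The normal form in 4.7 imitates the $I_n^*$ step of Tate's algorithm. Gorenstein canonical models in degree 1 were obtained through the minimal model program in [Co] and [Lo].

## 2. Integral models of cubic surfaces

We recall two standard facts about double points, and then show that a minimal cubic is a standard model.

A closed point of a 3-dimensional hypersurface is called $cDV$ if it is regular, or if some hypersurface section through it has a Du Val singularity there. The point need not be an isolated singularity. We write $\varphi_{(i)}$ for the part of degree $i$ of a power series $\varphi$. Zero counts as a square and as a cube.

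**2.1 Recognition of $cDV$ points.** *Let $\varphi\in\mathbb C[[x_1,\dots,x_4]]$ have order 2. Then $\varphi=0$ is $cDV$ in each of the following cases:*

2.1.1 *$\varphi_{(2)}$ has rank at least 2.*

2.1.2 *$\varphi_{(2)}=x_1^2$, and $\varphi_{(3)}|_{x_1=0}$ is not a cube.*

2.1.3 *$\varphi=x_1^2\pm\psi(x_2,x_3,x_4)$, where $\psi=x_2^3+(\text{higher order terms})$, and $\psi$ contains a monomial of weight at most 5 for the weights $(2,1,1)$.*

Indeed, by the usual recognition of Du Val equations ([KM], 4.24–25), a general hyperplane section has type $A$, $D$ or $E$ respectively.

**2.2 Lemma** (Reid [R]). *If $p\in U$ is $cDV$, then $U$ is normal and canonical near $p$, and $a(E,U)>0$ for every divisor $E$ with center $p$. In particular, isolated $cDV$ points are terminal.*

*Proof.* Let $H$ be a Du Val section through $p$. Since $H$ is normal, so is $U$ near $p$. By inversion of adjunction ([KM], 5.50), the pair $(U,H)$ is purely log terminal near $p$. As $K_U+H$ is Cartier, $a(E,U,H)\geq 0$ for exceptional $E$. Finally, $a(E,U)=a(E,U,H)+\operatorname{ord}_EH$. ∎

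**2.3 Minimal cubics.** Let $d=3$. Among the cubic forms $F\in\mathcal O[x,y,z,w]$ defining a surface isomorphic to $X_K$, choose one whose discriminant $\Delta(F)\neq0$ has least order in $t$.

The discriminant has degree 32, and $\Delta(F\circ M)=(\det M)^{24}\Delta(F)$. Hence, in any coordinates over $\mathcal O$,
$$t^m\mid F(t^ax,t^by,t^cz,w)\quad\Longrightarrow\quad 4m\le 3(a+b+c).$$
The following values of $(a,b,c;m)$ are therefore excluded:
$$(1,0,0;1),\qquad(1,1,0;2),\qquad(1,1,1;3),\qquad(2,2,1;4).$$

**2.4 Theorem.** *$X=(F=0)\subset\mathbb P^3_{\mathcal O}$ is a standard model.*

*Proof.* By $(1,0,0;1)$, the form $F_0$ is nonzero and has no linear factor. So $X_0$ is integral. By adjunction, $-K_X=\mathcal O_X(1)$. It remains to show that the singularities are isolated and $cDV$.

Suppose that $X$ is singular along a curve $\Gamma\subset X_0$. A general plane section of $X_0$ is an integral cubic, so it has at most one singular point. Thus $\Gamma$ is a line, say $x=y=t=0$. Then $F\in(x,y,t)^2$, which is excluded by $(1,1,0;2)$.

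Now let $(0:0:0:1)\in X_0$ be a singular point of $X$, and put $\varphi=F(x,y,z,1)\in\mathbb C[[x,y,z,t]]$. By $(1,1,1;3)$, $\varphi$ has order 2. By 2.1.1 we may assume that $\varphi_{(2)}=\ell^2$ for a linear form $\ell$.

If $\ell$ is a multiple of $t$, then $\varphi_{(3)}|_{t=0}=F_0$. This is irreducible, so 2.1.2 applies.

Otherwise a linear change of coordinates over $\mathcal O$ gives $\ell=x$. If 2.1.2 does not apply, then $\varphi_{(3)}|_{x=0}=\lambda(y,z,t)^3$. We have $\lambda(y,z,0)^3=F_0(0,y,z,1)\ne0$, so a second linear change gives $\lambda=y$. Writing $\mathfrak m=(x,y,z,t)$, we get
$$\varphi\in x^2+y^3+x\,\mathfrak m^2+\mathfrak m^4 .$$
Hence $t^4\mid F(t^2x,t^2y,tz,w)$, which is excluded by $(2,2,1;4)$. ∎

## 3. Del Pezzo surfaces of degree $d\geq4$

We deduce the higher degrees from 2.4 by contracting one line at a time. The induction carries along the property that the anticanonical ring $\bigoplus_n H^0(X,-nK_X)$ is generated in degree 1.

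**3.1 Facts used.**

3.1.1 Terminal 3-fold singularities are isolated and Cohen–Macaulay ([KM], 5.18 and 5.22).

3.1.2 If $Y$ is a terminal model, $L$ is Cartier and $L-K_Y$ is ample, then $H^1(Y,L)=0$. This is Kawamata–Viehweg vanishing ([KMM], 1-2-5).

3.1.3 The $K$-points of $X_K$ are Zariski dense ([CT] for existence, [KoMM], 2.13 for density). If $d\ge4$, the blowup of a general point is a Del Pezzo surface of degree $d-1$ ([Ma], Ch. IV).

**3.2 Proposition.** *Let $d\geq 4$, and let $Y_K$ be a Del Pezzo surface obtained by blowing up a $K$-point of $X_K$. If $Y_K$ has a standard model $Y$ whose anticanonical ring is generated in degree 1, then so does $X_K$.*

*Proof.* Embed $Y$ by $H=-K_Y$. The exceptional curve of $Y_K$ is a line, so its closure $\Lambda\subset Y$ is a linearly embedded $\mathbb P^1_{\mathcal O}$. Consider the Weil divisor $D=H+\Lambda$, and put
$$R=\bigoplus_{n\ge0}H^0(Y,nD),\qquad X=\operatorname{Proj}R .$$
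Let $e$ be the tautological section of $\mathcal O_Y(\Lambda)$. Let $Y^\circ$ be the regular locus of $Y$, whose complement is finite, and put $\Lambda^\circ=\Lambda\cap Y^\circ$.

**3.2.1 The new generator.** Apply $\mathcal Hom(-,\omega_Y)$ to $0\to I_\Lambda\to\mathcal O_Y\to\mathcal O_\Lambda\to0$. Since $Y$ is Cohen–Macaulay, $\mathcal Ext^1(\mathcal O_\Lambda,\omega_Y)=\omega_\Lambda=\mathcal O_\Lambda(-2)$. After twisting by $2H$ we obtain
$$0\to\mathcal O_Y(H)\xrightarrow{\ e\ }\mathcal O_Y(D)\to\mathcal O_\Lambda\to0 .$$
As $H^1(Y,H)=0$, the section $1$ of $\mathcal O_\Lambda$ lifts to some $s\in H^0(Y,D)$. So $\mathcal O_Y(D)$ is globally generated, it is locally generated by two elements, and $s$ has no zero on $\Lambda^\circ$.

**3.2.2 $R$ is generated by $s$ and $eH^0(Y,H)$.** Fix $n$. We show by descending induction on $j\le n$ that $e^j\sigma$ lies in the subring generated by these elements, for every $\sigma\in H^0(Y,(n-j)D+jH)$. The case $j=n$ is the hypothesis on $Y$, and the case $j=0$ is our assertion.

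Let $j<n$. On $\Lambda^\circ$, the quotient $\sigma/s^{n-j}$ is a section of $\mathcal O(j)$. It extends across the finitely many missing points of the regular surface $\Lambda$. It is therefore the restriction of a form $G$ of degree $j$ on the ambient projective space. Then $\sigma-s^{n-j}G$ vanishes along $\Lambda$, so
$$e^j\sigma=s^{n-j}e^jG+e^{j+1}\sigma',\qquad \sigma'\in H^0\bigl(Y,(n-j-1)D+(j+1)H\bigr).$$
This completes the induction.

The section ring $R$ is normal, and $D$ restricts on $Y_K$ to the pullback of $-K_{X_K}$. So $X$ is a normal model of $X_K$, and $A=\mathcal O_X(1)$ is very ample with section ring $R$.

**3.2.3 $X$ is standard.** Let $Z$ be the normalized graph of $Y\dashrightarrow X$, with projections $\pi:Z\to Y$ and $\phi:Z\to X$. Let $\Lambda'\subset Z$ be the strict transform of $\Lambda$.

By 3.2.1, the graph is the blowup of the fractional ideal $\mathcal O_Y(D)$, which locally has two generators. The fibers of $\pi$ therefore have dimension at most 1. Since $\pi$ is an isomorphism over $Y^\circ$, it contracts no divisor. Consequently $K_Z=\pi^*K_Y$, the 3-fold $Z$ is terminal, $Z_0$ is a prime divisor, and $\phi^*A\sim-K_Z+\Lambda'$.

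The surface $X_0=\phi(Z_0)$ is irreducible. As $X$ is normal, $\phi$ is an isomorphism over its generic point. So $X_0$ is a generically reduced Cartier divisor on a normal scheme, and hence is reduced.

It follows that $\Lambda'$ is the only $\phi$-exceptional divisor. Pushing forward gives $-K_X\sim A$, so $-K_X$ is Cartier and very ample. Reading the coefficient of $\Lambda'$ on the generic fiber, we find
$$K_Z=\phi^*K_X+\Lambda'.$$
Thus $a(\Lambda',X)=1$. Every other divisor $E$ exceptional over $X$ is exceptional over $Z$, so $a(E,X)\ge a(E,Z)>0$. ∎

**3.3 Proof of 1.3 for $d\geq3$.** The anticanonical ring of the cubic model in 2.4 is $\mathcal O[x,y,z,w]/(F)$, which is generated in degree 1. Now use induction on $d$, with 3.1.3 and 3.2. ∎

## 4. Del Pezzo surfaces of degree 2

We show that a minimal double plane is $cDV$ (4.2), and that terminality can be transferred from it to other models (4.3, 4.4). We then write down the standard model (4.5–4.7).

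**4.1 Minimal double planes.** Write $X_K$ as $u^2=f(x,y,z)$ in $\mathbb P(1,1,1,2)$, where $f$ is a quartic form over $\mathcal O$ whose discriminant $\Delta(f)\ne0$ has the least possible order. Let $U$ be the model defined by this equation.

Here $\Delta$ has degree 27, and $\Delta(f\circ M)=(\det M)^{36}\Delta(f)$. Replacing $f$ by $t^{-2m}f(t^ax,t^by,z)$ preserves $X_K$ and adds $36(a+b)-54m$ to $\operatorname{ord}\Delta$. Hence, in any coordinates over $\mathcal O$:

4.1.1 $f\notin(x,t)^2$;

4.1.2 $t^4\nmid f(tx,ty,z)$;

4.1.3 $t^6\nmid f(t^2x,ty,z)$.

**4.2 Lemma.** *Every closed point of $U$ is $cDV$.*

*Proof.* We may assume that the point is singular and lies over $(0:0:1)$. Its equation is $u^2=\psi$, where $\psi=f(x,y,1)\in\mathbb C[[x,y,t]]$. By 4.1.2, $\psi$ has order 2 or 3. By 2.1.1 and 2.1.2, we may assume that the order is 3 and that $\psi_{(3)}=\ell^3$.

If $\ell$ is not a multiple of $t$, we may take $\ell=x$. Then 4.1.3 says precisely that 2.1.3 applies.

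If $\ell$ is a multiple of $t$, give $t,x,y$ the weights $2,1,1$. Should 2.1.3 fail, every monomial of $\psi$ has weight at least 6. Since $\psi$ has degree at most 4 in $x,y$, this forces $f\equiv t\,g(x,y)\pmod{t^2}$ for a binary quartic $g$ over $\mathbb C$. A linear factor of $g$ then contradicts 4.1.1. ∎

The next lemma holds in every degree.

**4.3 Comparison lemma.** *Let $U$ be a model with only $cDV$ points and with $-K_U$ ample. Let $X$ be a normal model with $K_X$ $\mathbb Q$-Cartier and $X_0$ integral, and let $\pi:X\dashrightarrow U$ be the natural map. Assume:*

4.3.1 *$a(X_0,U)=0$;*

4.3.2 *every curve in $\operatorname{Sing}X$ is either contracted by $\pi$ or contained in its indeterminacy locus.*

*Then $X$ is terminal.*

*Proof.* Choose $m>0$ with $mK_X$ Cartier and $-mK_U$ very ample. A nonzero section $\theta$ of $-mK_U$ is also a rational section of $-mK_X$. Call its two divisors $D_U$ and $D_X$. For any divisor $E$ over $X$, computing the order of $\theta$ along $E$ in two ways gives
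$$\operatorname{ord}_ED_X-m\,a(E,X)=\operatorname{ord}_ED_U-m\,a(E,U).$$
Taking $E=X_0$ shows that $D_X$ is effective. Thus every section of $-mK_U$ is a section of $-mK_X$.

Suppose that $E$ is exceptional over $X$ and that $a(E,X)\le0$. Its center $\Gamma$ lies in $\operatorname{Sing}X\subset X_0$. Choose $\theta$ with $\operatorname{ord}_ED_U=0$. Then
$$0\geq m\,a(E,X)=\operatorname{ord}_ED_X+m\,a(E,U).$$
Both terms on the right are nonnegative, the second by 2.2, so both vanish.

The vanishing of the first says that $\theta$ generates $-mK_X$ at the generic point of $\Gamma$. The map $\pi$ is given by the ratios $\theta'/\theta$ of sections of $-mK_U$, so it is defined there. By 4.3.2, the center of $E$ on $U$ is a closed point. But then $a(E,U)>0$ by 2.2, a contradiction. ∎

**4.4 Corollary.** *Let $X=(A=B=0)\subset\mathbb P(1,1,1,2,2)_{\mathcal O}$, with coordinates $x,y,z,v,w$, where $\deg A=2$ and $\deg B=4$. Let $u\in\mathcal O[x,y,z,v,w]$ be a form of degree 2 such that $(x,y,z,u)$ identifies the generic fibers of $X$ and $U$. Put $X^\circ=X\setminus(x=y=z=0)$. Assume:*

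4.4.1 *$(A_0,B_0)$ is a prime ideal of height 2, and $X\setminus X^\circ$ is finite;*

4.4.2 *the Jacobian $J=\partial(A,B)/\partial(v,w)$ equals $\pm2u$;*

4.4.3 *$\operatorname{Sing}X^\circ$ has finite image under $(x:y:z)$.*

*Then $X$ is a standard model.*

*Proof.* By 4.4.1, $A,B,t$ is a regular sequence, so $X$ is flat over $\mathcal O$, and $X_0$ is integral. A flat scheme with smooth generic fiber and reduced special fiber is normal. By adjunction $-K_X=\mathcal O(1)$ on $X^\circ$. Hence $-2K_X=\mathcal O_X(2)$, which is Cartier and very ample.

The map $\pi$ is a morphism on $X^\circ$. On the chart $z=1$, the sheaves $\omega_U$ and $\omega_X$ are generated by
$$\frac{dx\wedge dy\wedge dt}{2u}\qquad\text{and}\qquad\frac{dx\wedge dy\wedge dt}{J},$$
and likewise on the charts $x=1$ and $y=1$. So 4.4.2 gives 4.3.1. Since $U\to\mathbb P^2_{\mathcal O}$ is finite, 4.4.3 gives 4.3.2. ∎

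**4.5 Division into cases.** If $f=tg$, then by 4.1.1 the form $g_0$ is nonzero and has no linear factor. So one of the following holds:

4.5.1 $f_0$ is not a square.

4.5.2 $f_0$ is a nonzero square.

4.5.3 $f=tg$, and $g_0$ is irreducible.

4.5.4 $f=tg$, and $g_0$ is a product of two irreducible quadratic forms.

In each case we give $A$, $B$ and $u$ satisfying 4.4. It will be visible from the equations that $X\setminus X^\circ$ has at most one point.

**4.6 The first three cases.** Here we take $A=w$, so that $X$ is a hypersurface in $\mathbb P(1,1,1,2)_{\mathcal O}$. In each case $\partial B/\partial v=2u$, which is 4.4.2.

*Case 4.5.1.* Take $u=v$ and $B=v^2-f$, so that $X=U$. The fiber is integral. A curve in $\operatorname{Sing}U$ lies over a multiple component of $f_0=0$. Since $f_0$ is not a square, this component is a line, say $x=0$. Then $f\in(x,t)^2$, against 4.1.1.

*Case 4.5.2.* Write $f=q^2+t^kg$ with $k\geq1$ as large as possible. A largest $k$ exists, because $\Delta(q^2)=0$ implies $t^k\mid\Delta(f)$.

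The forms $q_0$ and $g_0$ are coprime. Indeed, a common linear factor would contradict 4.1.1, and if $g_0=2q_0r$, then replacing $q$ by $q+t^kr$ would increase $k$. Take
$$u=q+t^kv,\qquad B=t^kv^2+2qv-g .$$
The fiber $2q_0v=g_0$ is integral. On $X^\circ$ it is smooth except over the finite set $q_0=g_0=0$.

*Case 4.5.3.* Take $u=tv$ and $B=tv^2-g$. The fiber is the cone over the integral curve $g_0=0$. On $X^\circ$ it is smooth except over the singular points of that curve.

**4.7 The case 4.5.4.** We first put the equation in the form
$$u^2+tq^2=t^Nh,\qquad N\ge1, \tag{4.7.1}$$
with $q$ and $h$ forms over $\mathcal O$.

If the two factors of $g_0$ are not proportional, write them as $\rho-q$ and $\rho+q$, with $\rho,q$ over $\mathbb C$. Take $N=1$ and $h=g+q^2$. Then $h_0=\rho^2$.

If they are proportional, then $g_0=-q_0^2$, and (4.7.1) holds for some $N\geq2$. Choose $q$ so that $N$ is largest. This is possible because $t^{N-1}\mid\Delta(g)$. Replacing $q$ by $q+t^{N-1}r$ adds $2q_0r$ to $h_0$. Hence $q_0\nmid h_0$. Moreover, if $h_0$ is a square modulo $q_0$, we can and do arrange that $h_0=\rho^2$ for a form $\rho$ over $\mathbb C$.

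Now put $B=v^2+tw^2-h$, and
$$\begin{aligned}
A&=q-t^nw, & u&=t^nv &&\text{if } N=2n,\\
A&=q-t^nv, & u&=t^{n+1}w &&\text{if } N=2n+1.
\end{aligned}$$
For either parity, (4.7.1) becomes $t^NB=0$ modulo $A$, and $J=\pm2u$. There are two possibilities.

**4.7.2 $N\geq 2$, and $h_0$ is not a square modulo $q_0$.** The fiber is
$$q_0=0,\qquad v^2=h_0 .$$
The ring $\mathbb C[x,y,z]/(q_0)$ is normal, so $h_0$ is not a square in its fraction field. Hence $(A_0,B_0)$ is prime. On $X^\circ$ the fiber is smooth except over the finite set $q_0=h_0=0$. So 4.4 applies.

**4.7.3 $h=\rho^2+th'$.** Substitute $v=\rho+tv'$ in $A$, $B$ and $u$, and divide $B$ by $t$. The second equation becomes
$$tv'^2+2\rho v'+w^2-h'=0 .$$
The substitution multiplies the Jacobian by $t$, and the division cancels this factor. So 4.4.2 still holds.

Now $A_0=q_0$ if $N\geq2$, and $A_0=q_0-\rho$ if $N=1$. In both cases $A_0$ is irreducible and does not divide $\rho$. The fiber is
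$$A_0=0,\qquad w^2=h'_0-2\rho v' .$$
The right side of the second equation has degree 1 in $v'$ over the domain $\mathbb C[x,y,z]/(A_0)$. It is therefore not a square in the fraction field, and the ideal of the fiber is prime. On $X^\circ$ the fiber is smooth except over the finite set $A_0=\rho=0$. So 4.4 applies again.

This completes the proof of Theorem 1.3. ∎

## 5. Del Pezzo surfaces of degree 1

We prove 1.4 with the comparison lemma. A minimal Weierstrass equation takes the place of the minimal double plane.

**5.1 Minimal sextics.** In $\mathbb P(1,1,2,3)$, with coordinates $x,y,z,u$, the surface $X_K$ has an equation
$$F=au^2+bz^3+p_1uz+p_2z^2+p_3u+p_4z+p_6,$$
where $ab\neq0$ and $p_i$ is a form of degree $i$ in $x,y$. With $\tilde z=abz$ and $\tilde u=a^2bu$, we have
$$a^3b^2F=\tilde u^2+\tilde z^3+p_1\tilde u\tilde z+ap_2\tilde z^2+abp_3\tilde u+a^2bp_4\tilde z+a^3b^2p_6. \tag{5.1.1}$$
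Completing the square and the cube gives the Weierstrass form $W(F)=u^2+z^3+Pz+Q$.

Let $\Delta(F)$ be the resultant of $W_x,W_y,W_z$, viewed as ordinary forms of degrees $5,5,4$ in $x,y,\sqrt z$. It is a polynomial in the coefficients of (5.1.1), and it vanishes exactly when the surface is singular. A linear substitution $M$ in $x,y$ multiplies it by $(\det M)^{120}$.

Without its last three terms, (5.1.1) defines a surface singular along $\tilde u=\tilde z=0$. So $ab\mid\Delta(F)$ whenever $F$ has coefficients in $\mathcal O$. We can therefore choose an equation $F$ of $X_K$ over $\mathcal O$ with $\operatorname{ord}\Delta(F)$ least and, subject to this, $\operatorname{ord}(a^3b^2)$ greatest. Both orders are unchanged by coordinate changes over $\mathcal O$.

Replace $F$ by $t^{-m}F(t^\alpha x,y,t^\beta z,t^\gamma u)$. In (5.1.1) this substitutes $t^\alpha x$ for $x$, and multiplies the coefficient of degree $i$ by $t^{i(\beta+\gamma-m)}$. So it adds
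$$120\bigl(\alpha+2(\beta+\gamma-m)\bigr)$$
to $\operatorname{ord}\Delta$. It also adds $6(\beta+\gamma)-5m$ to $\operatorname{ord}(a^3b^2)$. Hence, in any coordinates, the new form cannot have all its coefficients in $\mathcal O$ when $(\alpha,\beta,\gamma;m)$ is one of
$$(1,0,0;1),\quad(0,0,-1;0),\quad(0,1,0;1),\quad(0,0,1;1),\quad(0,1,1;2).$$
The form $W(F)$ also minimizes $\operatorname{ord}\Delta$, so $(1,2,3;6)$ is excluded for it. Let $U=(W(F)=0)$.

**5.2 Lemma.** *Every closed point of $U$ is $cDV$.*

*Proof.* The model $U$ is smooth over $\mathcal O$ along $x=y=0$. Consider a singular point over $(x:y)=(0:1)$, with equation $u^2+\psi=0$, where $\psi=z^3+Pz+Q$. Unless 2.1.1 or 2.1.2 applies, $\psi$ has order 3 there and its cubic part is a cube. Since $\psi$ has no $z^2$ term, the point then has $z=0$, and $\psi_{(3)}=z^3$. The exclusion of $(1,2,3;6)$ now says that 2.1.3 applies. ∎

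**5.3 Construction of $X$.** We construct a model $X$ with integral fiber, such that no curve in $\operatorname{Sing}X$ dominates $\mathbb P^1$ under $(x:y)$.

By $(1,0,0;1)$, the form $F_0$ is nonzero and has no factor in $\mathbb C[x,y]$ of positive degree. A factor of degree 2 involving $z$, or of degree 3 involving $u$, could be taken as a coordinate. These are excluded by $(0,1,0;1)$ and $(0,0,1;1)$. Two cases remain.

**5.3.1 $F_0$ is irreducible.** Take $X=(F=0)$.

If $t\mid a$, then $F_0(x,1,z,u)$ is irreducible over $\mathbb C(x)$ and has degree at most 1 in $u$. It therefore defines a smooth affine curve over $\mathbb C(x)$, as required.

If $a$ is a unit, complete the square to get $F=au^2+G(x,y,z)$. A singular curve dominating $\mathbb P^1$ lies over a multiple irreducible factor of $G_0$ involving $z$. This factor cannot have degree 3, since $F_0$ is irreducible. So we may take it to be $z$. Then $F\in(z,u,t)^2$, which is excluded by $(0,1,1;2)$.

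**5.3.2 $F_0$ is a product of two irreducible forms of degree 3 in $x,y,z$.** Then $t$ divides $a,b,p_1,p_3$, and $t^2\nmid a$ by $(0,0,-1;0)$. After completing the square and dividing by a unit, $F=tu^2-g(x,y,z)$. From now on replace $F$ by $u^2-tg$, which has the same Weierstrass form.

Apply the substitutions of 4.7, with $q,\rho,v,w$ of degree 3 and $h$ of degree 6. Two points need checking.

- The integer $N$ is bounded. The form $q^2$ has no $z^3$ term, so $t^{N-1}$ divides the nonzero coefficient of $z^3$ in $g$.
- The ring $\mathbb C[x,y,z]/(A_0)$ is normal, and is regular away from the origin. Indeed, an irreducible form of degree 3 is $xz-y^3$ in suitable coordinates.

We obtain a model $X\subset\mathbb P(1,1,2,3,3)_{\mathcal O}$ with integral fiber and with $J=\pm2u$. Away from $x=y=0$, the fiber is smooth except over finitely many points of $\mathbb P^1$.

**5.4 Proof of 1.4.** As in 4.4, $X$ is normal. The complement of $X^\circ=X\setminus(x=y=0)$ has codimension 2, and $-K_X=\mathcal O(1)$ on $X^\circ$. So $-6K_X=\mathcal O_X(6)$. This is Cartier and very ample, because every monomial of degree $6n$ in variables of weights $1,2,3$ is a product of monomials of degree 6.

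The map $\pi:X\dashrightarrow U$ given by (5.1.1) is a morphism on $X^\circ$. The $\tilde u$-derivative of (5.1.1) is $abF_u$, and $\tilde z=abz$. So, on the chart $y=1$, the generator of $\omega_U$ pulls back to $dx\wedge dz\wedge dt/F_u$. This generates $\omega_X$ in both cases of 5.3, which proves 4.3.1.

It remains to check 4.3.2. By 5.3, a curve $\Gamma\subset\operatorname{Sing}X$ lies in a fiber of $(x:y)$ or in $x=y=0$.

If $ab$ is a unit, then $X\cong U$. The fibers of $(x:y)$ on $U_0$ are reduced Weierstrass cubics, and $x=y=0$ is a single point of $U_0$. So there is no such $\Gamma$.

If $t\mid ab$, then $\pi$ maps $X_0$ to the curve $\tilde z=\tilde u=0$, which is a section of $(x:y)$ disjoint from $x=y=0$. So $\pi$ contracts $\Gamma$ if $\Gamma$ meets $X^\circ$. Otherwise $\Gamma$ lies on both divisors $x=0$ and $y=0$, which have no common component. Then neither $x/y$ nor $y/x$ is regular along $\Gamma$, so $\pi$ is undefined there.

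By 4.3, $X$ is terminal, and hence standard. ∎
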